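\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Clo}{Clo}

\begin{document}

\title{Finitely generated modular varieties : subvarieties and free spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subvariety of a finitely generated congruence modular variety is finitely generated. This was known for congruence distributive varieties and for varieties with an edge term. Modularity is the exact hypothesis: every nonmodular locally finite variety has a finite member with an expansion whose variety has continuum many subvarieties. In varieties with a difference term, finite generation persists for extensions with abelian kernels. The same method determines the order of growth of free algebras. In a nontrivial finitely generated congruence modular variety, $\log |F(n)| = \Theta(n^{t}q^{n})$ for an integer $q$ and some $t \in \{-\frac{1}{2},0,1,2,\ldots\}$, and we determine which pairs occur.
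\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $\mathcal V(A)$ for the variety generated by an algebra $A$, and $F_{\mathcal V}(n)$ for the free algebra of rank $n$ in a variety $\mathcal V$. Signatures may be infinite.

\begin{definition}
A variety $\mathcal V$ is \emph{finitely generated} if $\mathcal V = \mathcal V(A)$ for a finite algebra $A$. Its \emph{free spectrum} is the sequence $|F_{\mathcal V}(n)|$, $n \geq 1$.
\end{definition}

We study the following two questions.

\begin{problem}\label{prob:main}
Let $A$ be a finite algebra in a congruence modular variety. Is every subvariety of $\mathcal V(A)$ finitely generated? At what rates can the free spectrum of $\mathcal V(A)$ grow?
\end{problem}

Both are largely questions about extensions. The subdirectly irreducible members of $\mathcal V(A)$ with nonabelian monolith are quotients of subalgebras of $A$ \cite[Ch 10]{commod}. The others are extensions with abelian kernels, and they can be arbitrarily large. Wires \cite{wires} classifies the extensions in a variety $\mathcal U$ which realize a given affine datum by a group $H^{2}_{\mathcal U}$, and obtains a Galois connection between varieties and subgroups of cohomology. That connection concerns one datum at a time. The first question in Problem~\ref{prob:main} asks whether, as $\mathcal U$ increases inside $\mathcal V(A)$, the available extensions stabilize for all data at once.

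Let us recall what is known. The variety $\mathcal V(A)$ has only finitely many subvarieties if $A$ is a finite group (Oates and Powell \cite{oatespowell}) or if $\mathcal V(A)$ is congruence distributive (J\'onsson \cite{jonsson}). This does not extend to modular varieties. After Polin \cite{polin} found a finite nonassociative ring with no finite basis, Oates Macdonald and Vaughan-Lee \cite{cross} exhibited infinite descending chains of subvarieties and studied the two chain conditions. The strongest result on ascending chains that we know is due to Aichinger and Mayr \cite{aichmayr}: all subvarieties of $\mathcal V(A)$ are finitely generated if $A$ has an edge term; for example, a Mal'cev term. An edge term implies modularity, but there are already distributive varieties without one.

For free spectra, the logarithm grows polynomially in the variety of a finite group exactly when the group is nilpotent (see Higman \cite{higman67}). Berman and Blok \cite{bermanblok} and Kearnes \cite{smallspectra} extended this to a dichotomy for finitely generated modular varieties: $\log |F_{\mathcal V}(n)|$ is either bounded by a polynomial or bounded below by some $2^{cn}$. Lower bounds in terms of tame congruence types are in Hobby and McKenzie \cite[Ch 12]{tct} and Berman \cite{berman}.

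We answer both parts of Problem~\ref{prob:main}. The results are as follows:
\begin{itemize}

	\item Every subvariety of a finitely generated congruence modular variety is finitely generated (Theorem~\ref{thm:main}).

	\item In a finitely generated variety with a difference term, there is no infinite ascending chain of subvarieties which differ only by subdirectly irreducibles with abelian monolith (Theorem~\ref{thm:diff}). Consequently, one finite algebra accounts for $H^{2}_{\mathcal U}$ for all affine data over a finitely generated subvariety (Corollary~\ref{cor:cohom}).

	\item If $A$ is finite and nontrivial and $\mathcal V = \mathcal V(A)$ is congruence modular, then
	\[
	\log |F_{\mathcal V}(n)| = \Theta(n^{t}q^{n})
	\]
	for an integer $1 \leq q \leq |A|$ and some $t \in \{-\frac{1}{2},0,1,2,\ldots\}$, with $t \geq 1$ if $q=1$. Every such pair $(q,t)$ occurs for some $A$ (Theorem~\ref{thm:growth}). With only a difference term, the base can be irrational (Example~\ref{ex:sqrt5}).

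	\item For a finite group, ring or quasigroup with arbitrary additional operations, the exponent of each prime in $|F_{\mathcal V}(n)|$ is eventually of the form $\sum_{j} p_{j}(n)j^{n}$ with polynomials $p_{j}$ (Theorem~\ref{thm:exact}).

	\item For a locally finite variety $\mathcal W$, the varieties generated by expansions of its finite members all have finitely many subvarieties if and only if $\mathcal W$ is congruence distributive. They all have countably many subvarieties if and only if $\mathcal W$ is congruence modular (Theorem~\ref{thm:trichotomy}).

\end{itemize}

The combinatorial tool comes from Aichinger, Mayr and McKenzie \cite{amm}, and is also the tool of \cite{aichmayr}. One records the values of two operations at the lexicographically first tuple where they differ, and compares tuples in a well partial order. In those papers an edge term is needed to recover a \emph{subalgebra} of a power from this record. Our observation is that an equational theory is a \emph{congruence} of the free algebra, and the modular law suffices to tell nested congruences apart by the same record. The resulting proof is short. The counting in Section~\ref{sec:3} follows the use of ordered languages for Hilbert series in Sam and Snowden \cite{samsnowden}.

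We use Freese and McKenzie \cite{commod} for the modular commutator, Hobby and McKenzie \cite{tct} for tame congruence theory, and Kearnes \cite{vardiff} for difference terms. Logarithms are to base $2$.

\section{Chains of subvarieties}\label{sec:2}

We first list what is needed from tame congruence theory; none of it is used for Theorem~\ref{thm:main}. Let $B$ be a finite algebra, $\alpha \prec \beta$ a covering pair in $\Con B$, and $U$ an $(\alpha,\beta)$-minimal set.
\begin{enumerate}

	\item[(T1)] We have $U = e(B)$ for an idempotent unary polynomial $e$. Restriction is a lattice homomorphism $\Con B \rightarrow \Con B|_{U}$, and $\alpha|_{U} \neq \beta|_{U}$ \cite[Ch 2]{tct}.

	\item[(T2)] The quotient $\beta/\alpha$ is abelian exactly when its type is $\mathbf{1}$ or $\mathbf{2}$. Perspective covering pairs have the same type, and types are unchanged on passing to quotient algebras \cite[Ch 5, Lem 6.2]{tct}.

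	\item[(T3)] If $\mathcal V(B)$ is congruence modular, then the type is $\mathbf{2}$, $\mathbf{3}$ or $\mathbf{4}$ and $U$ has empty tail \cite[Thm 8.5]{tct}. In types $\mathbf{3}$ and $\mathbf{4}$ this means $B|_{U}$ is polynomially equivalent to the two-element Boolean algebra and the two-element lattice, respectively.

	\item[(T4)] If $\mathcal V(B)$ has a difference term and $\beta/\alpha$ is abelian, then the type is $\mathbf{2}$ and $U$ has empty tail \cite[Sec 3]{vardiff}.

	\item[(T5)] If the type is $\mathbf{2}$ or $\mathbf{3}$ and the tail is empty, then some polynomial $m$ restricts to a Mal'cev operation on $U$ such that $x \mapsto m(x,b,c)$ permutes $U$ for all $b,c \in U$. For type $\mathbf{2}$ this is \cite[Lem 4.20]{tct}, and for type $\mathbf{3}$ take $x+y+z$.

\end{enumerate}

Fix a finite algebra $A$ and put $\mathcal V = \mathcal V(A)$. For $n \geq 1$, identify $F_{n} = F_{\mathcal V}(n)$ with the algebra $\Clo_{n} A$ of $n$-ary term operations. Fix a linear order on the set $A$, and let $<$ be the lexicographic order on $A^{n}$. We use three kinds of congruences on $F_{n}$.
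\begin{itemize}

	\item For $\vec{a} \in A^{n}$, $\eta_{\vec{a}}$ is the kernel of evaluation at $\vec{a}$; thus, $F_{n}/\eta_{\vec{a}} \cong \Sg(\vec{a})$.

	\item $\lambda_{\vec{a}} = \bigwedge_{\vec{b} < \vec{a}} \eta_{\vec{b}}$, where the empty meet is $1$.

	\item For a subvariety $\mathcal U \leq \mathcal V$, $\theta_{\mathcal U}$ consists of the $n$-variable identities of $\mathcal U$.

\end{itemize}

\begin{definition}
The set of \emph{leading pairs} of $\mathcal U \leq \mathcal V$ at $\vec{a} \in A^{n}$ is
\[
\Phi_{\mathcal U}(\vec{a}) := \left\{ \big( s(\vec{a}),t(\vec{a}) \big) : (s,t) \in \theta_{\mathcal U} \wedge \lambda_{\vec{a}} \right\}.
\]
Its transitive closure $\varphi_{\mathcal U}(\vec{a})$ is the \emph{leading congruence} of $\mathcal U$ at $\vec{a}$.
\end{definition}

Note $\varphi_{\mathcal U}(\vec{a})$ is the congruence of $\Sg(\vec{a})$ whose preimage in $F_{n}$ is
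\begin{align}\label{eq:lead}
(\theta_{\mathcal U} \wedge \lambda_{\vec{a}}) \vee \eta_{\vec{a}}.
\end{align}

Regard the tuples in $A^{+} = \bigcup_{n \geq 1} A^{n}$ as words. For $1 \leq i \leq j \leq n$, a \emph{repetition} is the map $A^{n} \rightarrow A^{n+1}$ given by
\[
(x_{1},\ldots,x_{n}) \longmapsto (x_{1},\ldots,x_{j},x_{i},x_{j+1},\ldots,x_{n}).
\]
Write $\vec{a} \preceq \vec{b}$ if $\vec{b}$ is obtained from $\vec{a}$ by a finite, possibly empty, sequence of repetitions. This order and the arguments of the next two lemmas are from \cite{amm}.

\begin{lemma}\label{lem:wpo}
$(A^{+},\preceq)$ is a well partial order; consequently, every up-set has finitely many minimal elements and every descending chain of down-sets stabilizes.
\end{lemma}
\begin{proof}
Factor a word as $c_{1}w_{1}c_{2}w_{2} \cdots c_{r}w_{r}$, where $c_{1},\ldots,c_{r}$ are the first occurrences of its distinct letters. Then $w_{i}$ is a word over $\{c_{1},\ldots,c_{i}\}$, and a repetition inserts one of these letters into some $w_{i}$. So $\vec{a} \preceq \vec{b}$ holds exactly when the two words have the same sequence $c_{1},\ldots,c_{r}$ and each factor $w_{i}$ of $\vec{a}$ is a subsequence of the corresponding factor of $\vec{b}$. There are finitely many sequences $c_{1},\ldots,c_{r}$. The subsequence order is a well partial order by Higman's lemma \cite{higman52}, and so is a finite product of such orders.
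\end{proof}

\begin{lemma}\label{lem:antitone}
If $\vec{a} \preceq \vec{b}$, then $\Phi_{\mathcal U}(\vec{b}) \subseteq \Phi_{\mathcal U}(\vec{a})$.
\end{lemma}
\begin{proof}
We may assume $\vec{b} = \rho(\vec{a})$ for a repetition $\rho$. Since the inserted coordinate copies an earlier one, $\vec{x} < \vec{a}$ implies $\rho(\vec{x}) < \vec{b}$. Take $(s,t) \in \theta_{\mathcal U} \wedge \lambda_{\vec{b}}$. Then $(s \circ \rho, t \circ \rho) \in \lambda_{\vec{a}}$. This pair is also in $\theta_{\mathcal U}$, because it arises from an identity of $\mathcal U$ by identifying two variables. Its value at $\vec{a}$ is $(s(\vec{b}),t(\vec{b}))$.
\end{proof}

\begin{lemma}\label{lem:pentagon}
Suppose $\mathcal U_{1} < \mathcal U_{2} < \cdots$ is an infinite strictly ascending chain of subvarieties of $\mathcal V$. Then there are $k$, $n$ and $\alpha,\beta,\eta \in \Con F_{n}$ such that
\begin{enumerate}

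	\item $\alpha < \beta$, \ $\alpha \wedge \eta = \beta \wedge \eta$ \ and \ $\alpha \vee \eta = \beta \vee \eta$;

	\item $\beta \leq \theta_{\mathcal U_{k}}$ \ and \ $\alpha = \beta \wedge \theta_{\mathcal U_{k+1}}$.

\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $(c,d) \in A^{2}$, the sets $\{ \vec{a} \in A^{+} : (c,d) \in \Phi_{\mathcal U_{k}}(\vec{a}) \}$ are down-sets by Lemma~\ref{lem:antitone}, and they decrease with $k$. They stabilize by Lemma~\ref{lem:wpo}. Since $A^{2}$ is finite, there is $k$ such that
\begin{align}\label{eq:same}
\Phi_{\mathcal U_{k}}(\vec{a}) = \Phi_{\mathcal U_{k+1}}(\vec{a}) \quad \text{for all } \vec{a} \in A^{+}.
\end{align}
Choose $n$ with $\theta_{\mathcal U_{k+1}} < \theta_{\mathcal U_{k}}$ in $\Con F_{n}$. Let $\vec{a}$ be the lexicographically last tuple in $A^{n}$ for which
\[
\alpha := \theta_{\mathcal U_{k+1}} \wedge \lambda_{\vec{a}} \quad \text{and} \quad \beta := \theta_{\mathcal U_{k}} \wedge \lambda_{\vec{a}}
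\]
are different. There is such a tuple, since $\lambda_{\vec{a}} = 1$ for the first one. Then $\alpha < \beta$ and (2) holds.

Put $\eta = \eta_{\vec{a}}$. The meet $\lambda_{\vec{a}} \wedge \eta$ is $\lambda_{\vec{b}}$ for the successor $\vec{b}$ of $\vec{a}$, or is $0$ if there is no successor. In either case, $\alpha \wedge \eta = \beta \wedge \eta$. Finally, $\alpha \vee \eta = \beta \vee \eta$ by Eq~\eqref{eq:lead} and Eq~\eqref{eq:same}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal V$ be a finitely generated congruence modular variety. The subvarieties of $\mathcal V$ satisfy the ascending chain condition, and each of them is finitely generated.
\end{theorem}
\begin{proof}
Conclusion (1) of Lemma~\ref{lem:pentagon} is impossible in a modular lattice, where it would give
\[
\beta = \beta \wedge (\alpha \vee \eta) = \alpha \vee (\beta \wedge \eta) = \alpha.
\]
This proves the chain condition. A subvariety $\mathcal U$ is the join of the ascending chain of varieties $\mathcal V(F_{\mathcal U}(k))$, $k \geq 1$, so it equals one of them. Each $F_{\mathcal U}(k)$ is finite.
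\end{proof}

\begin{corollary}\label{cor:cross}
Let $\mathcal V$ be a finitely generated congruence modular variety. Then $\mathcal V$ has at most countably many subvarieties. It has finitely many if and only if every finite member of $\mathcal V$ is finitely based relative to $\mathcal V$.
\end{corollary}
\begin{proof}
A locally finite variety has only countably many finite members up to isomorphism, which gives the first statement. If there are finitely many subvarieties, then each is defined within $\mathcal V$ by finitely many identities.

Suppose $\mathcal U \leq \mathcal V$ has infinitely many subvarieties. It is generated by some $F_{\mathcal U}(k)$, so each proper subvariety satisfies one of the finitely many inequivalent $k$-variable identities which fail in $\mathcal U$. One of these identities therefore defines a proper subvariety of $\mathcal U$ which again has infinitely many subvarieties. Iteration gives an infinite strictly descending chain. By compactness its intersection is not finitely based relative to $\mathcal V$, and by Theorem~\ref{thm:main} it is generated by a finite algebra.
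\end{proof}

Theorem~\ref{thm:main} can fail in a variety with a difference term, as we see by applying Proposition~\ref{prop:nonmod} below to semilattices. The failure is always due to nonabelian monoliths.

\begin{theorem}\label{thm:diff}
Let $\mathcal V$ be a finitely generated variety with a difference term and $\mathcal Q \leq \mathcal U \leq \mathcal V$. Suppose $\mathcal Q$ contains every finite subdirectly irreducible member of $\mathcal U$ with nonabelian monolith. Then the varieties between $\mathcal Q$ and $\mathcal U$ satisfy the ascending chain condition, and $\mathcal U = \mathcal Q \vee \mathcal V(E)$ for a finite algebra $E$.
\end{theorem}
\begin{proof}
Suppose there is an infinite strictly ascending chain in the interval, and take $k,n,\alpha,\beta,\eta$ from Lemma~\ref{lem:pentagon}. Both conclusions of that lemma persist if $\beta$ is replaced by a cover of $\alpha$ below $\beta$, so assume $\alpha \prec \beta$.

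Choose $\psi \geq \theta_{\mathcal U_{k+1}}$ maximal with $\psi \wedge \beta = \alpha$. Every congruence strictly above $\psi$ contains $\beta$; thus, $F_{n}/\psi$ is a subdirectly irreducible member of $\mathcal U$ with monolith $(\psi \vee \beta)/\psi$. It is not in $\mathcal Q$, since $\beta \leq \theta_{\mathcal U_{k}} \leq \theta_{\mathcal Q}$ and $\beta \not\leq \psi$. Its monolith is therefore abelian, and so is $\beta/\alpha$ by (T2).

Let $U$ be an $(\alpha,\beta)$-minimal set. By (T4) and (T5), $F_{n}|_{U}$ has a Mal'cev operation, so its congruence lattice is modular. By (T1), the restrictions of $\alpha,\beta,\eta$ to $U$ still satisfy Lemma~\ref{lem:pentagon}(1), a contradiction. For the last statement, apply the chain condition to the varieties $\mathcal Q \vee \mathcal V(F_{\mathcal U}(k))$.
\end{proof}

Recall from \cite[Sec 3]{wires} that for an affine datum $\mathcal D$ with quotient algebra $Q$, the group $H^{2}_{\mathcal U}(\mathcal D)$ consists of the equivalence classes of extensions in $\mathcal U$ realizing $\mathcal D$. In the presence of a difference term these extensions have abelian kernels.

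\begin{corollary}\label{cor:cohom}
Let $\mathcal V$ be a finitely generated variety with a difference term, and let $\mathcal Q \leq \mathcal U \leq \mathcal V$ with $\mathcal Q$ finitely generated. There is a finite algebra $E$ such that $\mathcal V(E)$ consists exactly of those $B \in \mathcal U$ which have an abelian congruence $\alpha$ with $B/\alpha \in \mathcal Q$. In particular,
\[
H^{2}_{\mathcal U}(\mathcal D) = H^{2}_{\mathcal V(E)}(\mathcal D)
\]
for every affine datum $\mathcal D$ contained in $\mathcal U$ whose quotient algebra lies in $\mathcal Q$.
\end{corollary}
\begin{proof}
The class $\mathcal E$ of such algebras $B$ is closed under subalgebras and products. It is closed under quotients, because a weak difference term ensures that $(\alpha \vee \psi)/\psi$ is abelian whenever $\alpha$ is abelian \cite[Lem 6.7, Lem 6.8]{shape}. So $\mathcal E$ is a variety containing $\mathcal Q$. A subdirectly irreducible member of $\mathcal E$ with nonabelian monolith has no nonzero abelian congruence, and so lies in $\mathcal Q$. By Theorem~\ref{thm:diff}, $\mathcal E$ is the join of two finitely generated varieties. Let $E$ be the product of their generators.
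\end{proof}

\section{Counting with leading congruences}\label{sec:3}

We keep the notation of Section~\ref{sec:2}. Call a function $f$ an \emph{exponential polynomial} if there are $p_{1},\ldots,p_{|A|} \in \mathbb{Q}[x]$ such that
\[
f(n) = \sum_{j=1}^{|A|} p_{j}(n)j^{n} \quad \quad \text{for all sufficiently large } n.
\]
If such an $f$ is nonnegative and not eventually zero, then $f(n) = \Theta(n^{t}q^{n})$ for integers $t \geq 0$ and $1 \leq q \leq |A|$.

\begin{lemma}\label{lem:count}
For $\mathcal U \leq \mathcal V$ and $R \subseteq A^{2}$, the number of $\vec{a} \in A^{n}$ with $\Phi_{\mathcal U}(\vec{a}) = R$ is an exponential polynomial in $n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wpo} and Lemma~\ref{lem:antitone}, the set of these words is a finite Boolean combination of principal up-sets $\{ \vec{b} : \vec{c} \preceq \vec{b} \}$.

Such an up-set is recognized by the following deterministic automaton. The states are the prefixes of $\vec{c}$, together with a dead state which is never left. The empty prefix is initial and $\vec{c}$ is accepting. From the state $c_{1} \cdots c_{k}$, the letter $c_{k+1}$ leads to the next prefix, any other letter among $c_{1},\ldots,c_{k}$ leaves the state unchanged, and all remaining letters lead to the dead state. The automaton matches subsequences greedily in each factor, so it is correct by the description of $\preceq$ in the proof of Lemma~\ref{lem:wpo}.

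These automata have no cycles other than loops, and the same is true of a finite product of them. The matrix which counts the transitions of the product is therefore triangular for a suitable order of the states, with diagonal entries in $\{0,1,\ldots,|A|\}$. By the Jordan form over $\mathbb{Q}$, the entries of its $n$-th power are exponential polynomials. The number we want is a sum of such entries.
\end{proof}

A congruence is \emph{uniform} if all its classes have the same size. The hypothesis of part (2) below holds whenever $A$ has the operations of a quasigroup among its term operations.

\begin{theorem}\label{thm:exact}
Let $A$ be a finite algebra with $\mathcal V(A)$ congruence modular.
\begin{enumerate}

	\item The height of $\Con F_{n}$ is an exponential polynomial.

	\item If $A$ has a Mal'cev term and all congruences of its subalgebras are uniform, then
	\[
	|F_{n}| = \prod_{p \leq |A|} p^{f_{p}(n)}
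	\]
	where $p$ runs over primes and each $f_{p}$ is an exponential polynomial.

\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Phi$ and $\varphi$ for the leading pairs and leading congruences of the trivial variety, whose congruence $\theta$ is $1$. The relation $\Phi(\vec{a})$ determines both $\Sg(\vec{a})$ and $\varphi(\vec{a})$. As $\vec{a}$ runs through $A^{n}$, the intervals $[\lambda_{\vec{a}} \wedge \eta_{\vec{a}}, \lambda_{\vec{a}}]$ are the consecutive steps of a chain from $1$ to $0$.

(1) By modularity, the step at $\vec{a}$ is isomorphic to $[\eta_{\vec{a}}, \lambda_{\vec{a}} \vee \eta_{\vec{a}}]$, and so to the interval $[0,\varphi(\vec{a})]$ of $\Con \Sg(\vec{a})$. Add the heights of the steps and apply Lemma~\ref{lem:count}.

(2) Since $\lambda_{\vec{a}}$ and $\eta_{\vec{a}}$ permute, evaluation at $\vec{a}$ maps each $\lambda_{\vec{a}}$-class onto a $\varphi(\vec{a})$-class. If $c(\vec{a})$ is the common size of the $\varphi(\vec{a})$-classes, then each $\lambda_{\vec{a}}$-class splits into $c(\vec{a})$ classes of $\lambda_{\vec{a}} \wedge \eta_{\vec{a}}$. Hence $|F_{n}| = \prod_{\vec{a} \in A^{n}} c(\vec{a})$, and Lemma~\ref{lem:count} applies again.
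\end{proof}

In general, $\log |F_{n}|$ need not have the order of the height of $\Con F_{n}$. For distributive lattices the two differ by a factor of order $\sqrt{n}$. We shall see that type $\mathbf{4}$ is the only source of such a discrepancy.

\begin{lemma}\label{lem:type4}
Let $S$ be a subdirectly irreducible algebra of finite size $q$ in a congruence modular variety. If its monolith $\mu$ has type $\mathbf{4}$, then $\log |\Clo_{n} S| = \Theta(q^{n}/\sqrt{n})$.
\end{lemma}
\begin{proof}
Let $U = \{0,1\} = e(S)$ be a minimal set for the monolith, ordered by $0<1$. Define $a \sqsubseteq b$ if $p(a) \leq p(b)$ for every unary polynomial $p$ with $p(S) \subseteq U$. This is a quasi-order preserved by unary polynomials, and hence by all term operations. Its symmetric part is a congruence which omits $(0,1) \in \mu$, so $\sqsubseteq$ is a partial order. By (T3), we have $0 \sqsubseteq 1$.

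For the upper bound, a term operation $s$ is determined by the $q$ up-sets $\{ \vec{a} : c \sqsubseteq s(\vec{a}) \}$, $c \in S$, of $(S,\sqsubseteq)^{n}$. Partition $S^{n}$ into Boolean cubes by specifying which $k$ coordinates lie in $U$ and the values of the others. By Hansel \cite{hansel}, the cube $\{0,1\}^{k}$ has at most $3^{\binom{k}{\lfloor k/2 \rfloor}}$ up-sets. Since $\binom{k}{\lfloor k/2 \rfloor} = O(2^{k}/\sqrt{k+1})$, the logarithm of the number of up-sets of $S^{n}$ is at most a constant multiple of
\[
\sum_{k=0}^{n} \binom{n}{k} \frac{2^{k}(q-2)^{n-k}}{\sqrt{k+1}} \ \leq \ q^{n/2} \left( \sum_{k=0}^{n} \binom{n}{k} \frac{2^{k}(q-2)^{n-k}}{k+1} \right)^{1/2} \leq \ q^{n/2} \left( \frac{q^{n+1}}{2(n+1)} \right)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality and $\frac{1}{k+1}\binom{n}{k} = \frac{1}{n+1}\binom{n+1}{k+1}$.

For the lower bound, choose an order-preserving bijection $h: S \rightarrow \{1,\ldots,q\}$. By Chebyshev's inequality, some level set $Z$ of the function $\vec{a} \mapsto \sum_{i} h(a_{i})$ has size $\Omega(q^{n}/\sqrt{n})$. For distinct $\vec{a},\vec{b} \in Z$ there is $i$ with $h(a_{i}) > h(b_{i})$, and so $a_{i} \not\sqsubseteq b_{i}$. This gives a polynomial $S^{n} \rightarrow U$ with value $1$ at $\vec{a}$ and $0$ at $\vec{b}$. Taking meets and joins in $U$, every function $Z \rightarrow U$ extends to a polynomial. There are at most $|\Clo_{n+q} S|$ polynomials of arity $n$; thus, $\log |\Clo_{n+q} S| \geq |Z|$.
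\end{proof}

\begin{theorem}\label{thm:growth}
Let $A$ be a finite algebra with $|A|>1$ and $\mathcal V = \mathcal V(A)$ congruence modular. There are an integer $1 \leq q \leq |A|$ and $t \in \{-\frac{1}{2},0,1,2,\ldots\}$, with $t \geq 1$ if $q=1$, such that
\[
\log |F_{\mathcal V}(n)| = \Theta(n^{t}q^{n}).
\]
Conversely, every pair with $q \geq 2$ and $t \in \{-\frac{1}{2},0,1,2,\ldots\}$, or with $q=1$ and $t \in \{1,2,\ldots\}$, occurs for some such $A$.
\end{theorem}
\begin{proof}
The finite subdirectly irreducible members of $\mathcal V$ with monolith of type $\mathbf{4}$ are quotients of subalgebras of $A$, since their monoliths are nonabelian \cite[Ch 10]{commod}. Let $\mathcal L$ be the variety generated by these finitely many algebras; it is trivial if there are none. Define
\[
g(n) := \log |F_{\mathcal L}(n)| \quad \quad \text{and} \quad \quad h(n) := \left| \{ \vec{a} \in A^{n} : \varphi_{\mathcal L}(\vec{a}) \neq 0 \} \right|.
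\]
The algebra $F_{\mathcal L}(n)$ is a subdirect product of the algebras $\Clo_{n} S$ for the generators $S$ of $\mathcal L$. By Lemma~\ref{lem:type4}, either $g=0$ or $g(n) = \Theta(r^{n}/\sqrt{n})$, where $2 \leq r \leq |A|$ is the largest size of a generator. By Lemma~\ref{lem:count}, $h$ is an exponential polynomial. We show that
\begin{align}\label{eq:theta}
\log |F_{n}| = \Theta \big( g(n) + h(n) \big).
\end{align}

If $(s,t) \in \theta_{\mathcal L}$ and $s \neq t$, then the first tuple at which $s$ and $t$ differ is counted by $h(n)$. An element of $F_{n}$ is therefore determined by its $\theta_{\mathcal L}$-class and its values at these $h(n)$ tuples. This gives
\[
g(n) \leq \log |F_{n}| \leq g(n) + h(n) \log |A|.
\]
The lower bound in terms of $h$ takes two claims.
\vspace{0.1cm}

\textbf{Claim}: Every atom $\mu \leq \varphi_{\mathcal L}(\vec{a})$ of $\Con \Sg(\vec{a})$ has type $\mathbf{2}$ or $\mathbf{3}$.
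\begin{proof}
Let $\mu'$ be the preimage of $\mu$ in $F_{n}$. By Eq~\eqref{eq:lead}, $\eta_{\vec{a}} \prec \mu' \leq \theta_{\mathcal L} \vee \eta_{\vec{a}}$. Choose $\psi \geq \eta_{\vec{a}}$ maximal with $\mu' \not\leq \psi$. Then $F_{n}/\psi$ is subdirectly irreducible, and by (T2) its monolith has the type of $\mu$. If that type were $\mathbf{4}$, then $\psi \geq \theta_{\mathcal L}$ and so $\psi \geq \mu'$, a contradiction. Now use (T3).
\end{proof}

Let $c$ be the number of pairs $(B,\mu)$ with $B$ a subalgebra of $A$ and $\mu$ an atom of $\Con B$.
\vspace{0.1cm}

\textbf{Claim}: $\log |F_{n+|A|}| \geq h(n)/c$.
\begin{proof}
Assume $h(n)>0$. There are a pair $(B,\mu)$ and a set $Z \subseteq A^{n}$ with $|Z| \geq h(n)/c$ such that $\Sg(\vec{a}) = B$ and $\mu \leq \varphi_{\mathcal L}(\vec{a})$ for all $\vec{a} \in Z$. Let $U = e(B)$ be a $(0,\mu)$-minimal set. By the previous claim and (T3), there is a polynomial $m$ as in (T5). Let $P$ be the set of $n$-ary polynomials of $B$ with values in $U$.

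Fix $\vec{a} \in Z$. There are two distinct $\mu$-related elements of $U$, and they are connected by a chain of pairs from $\Phi_{\mathcal L}(\vec{a})$. Since $e$ fixes both ends of the chain, it separates one of these pairs. So there is $(s,t) \in \lambda_{\vec{a}}$ with $es(\vec{a}) \neq et(\vec{a})$. For any $p \in P$, define $p' \in P$ by
\[
p'(\vec{x}) := m \big( es(\vec{x}), et(\vec{x}), p(\vec{x}) \big).
\]
By (T5), $p'$ agrees with $p$ at all tuples of $B^{n}$ which precede $\vec{a}$, and $p'(\vec{a}) \neq p(\vec{a})$. Thus, as an initial segment of $B^{n}$ grows, the number of restrictions of members of $P$ to it at least doubles at each tuple of $Z$. We conclude that $2^{|Z|} \leq |P| \leq |F_{n+|A|}|$.
\end{proof}

Since $h$ is an exponential polynomial, $h(n-|A|) = \Theta(h(n))$, and Eq~\eqref{eq:theta} follows. The larger of the orders of $g$ and $h$ has the stated form. The pair $(q,t) = (1,0)$ is excluded because $|F_{n}| \geq n$.

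It remains to realize each pair. For $q \geq 2$ and $t = -\frac{1}{2}$, take a $q$-element chain with all monotone operations. It has lattice operations and is simple of type $\mathbf{4}$, so Lemma~\ref{lem:type4} applies.

For an integer $t \geq 0$, let $N$ be the ring $x\mathbb{F}_{2}[x]/(x^{t+1})$, which is trivial when $t=0$. For $t \geq 1$, its term operations are spanned by the monomials of degree between $1$ and $t$. The multilinear monomials of degree $t$ are linearly independent, as we see by substituting $x$ for $t$ of the variables and $0$ for the rest. Hence $\log |\Clo_{n} N| = \Theta(n^{t})$. Equip $\mathbb{Z}_{q} \times N$ with all operations
\[
\big( (u_{1},v_{1}),\ldots,(u_{n},v_{n}) \big) \longmapsto \big( f(\vec{u}), s_{\vec{u}}(\vec{v}) \big)
\]
where $f: \mathbb{Z}_{q}^{n} \rightarrow \mathbb{Z}_{q}$ is arbitrary and $s_{\vec{u}} \in \Clo_{n} N$ is chosen independently for each $\vec{u}$. These operations form a clone containing $x-y+z$. The logarithm of the size of its $n$-ary part is $q^{n}(\log q + \log |\Clo_{n} N|)$, which is $\Theta(n^{t}q^{n})$ unless $(q,t)=(1,0)$.
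\end{proof}

In particular, $\lim_{n} (\log |F_{\mathcal V}(n)|)^{1/n}$ exists and is an integer. This can fail when $A$ has a semilattice operation, and so it can fail for varieties with a difference term.

\begin{example}\label{ex:sqrt5}
Let $X$ and $X'$ be disjoint five-element sets with a bijection $x \mapsto x'$, and let $A$ be the disjoint union $\{\bot,0,1\} \cup X \cup X'$. Define $x \wedge x = x$, and let $\uparrow$ be the Sheffer stroke on $\{0,1\}$. For $c,x \in X$, let $t_{c}(x,x')$ be $1$ if $x=c$ and $0$ otherwise. All other values of $\wedge$, $\uparrow$ and $t_{c}$ are $\bot$. We claim $\log |F_{n}| = \Theta(5^{n/2})$.

Every function $\{ (x,x') : x \in X \}^{k} \rightarrow \{0,1\}$ extends to a $2k$-ary term operation, which gives the lower bound.

For the upper bound, there are fewer than $2^{n}$ meets of variables, and every other term takes values in $\{\bot,0,1\}$. Let $s$ be such a term which is not identically $\bot$. Each occurrence of a variable lies in a maximal subterm which is a meet of variables. Inspect the operation applied to that subterm. If it is $\wedge$ or $\uparrow$, then $s \neq \bot$ forces the variable into $\{0,1\}$. If it is $t_{c}$, then the other argument is also a meet of variables, and $s \neq \bot$ forces a condition ``$x_{i} \in X$ and $x_{j} = x_{i}'$'' involving the variable, where necessarily $i \neq j$. There are $2^{O(n^{2})}$ systems of such conditions. Each has at most $5^{n/2}$ solutions in the variables which occur in $s$, and $s$ is determined by its values on these solutions.
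\end{example}

\begin{remark}
The proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:growth} rest on Lemma~\ref{lem:wpo} and are not effective. They give no bound on the size of a generator for a subvariety, and no algorithm for computing $(q,t)$ from $A$.
\end{remark}

\section{Chains of subvarieties redux}\label{sec:4}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be weakened to any other condition on varieties which is inherited by expansions of their members. For a locally finite variety $\mathcal W$, a \emph{finite expansion from} $\mathcal W$ is an algebra obtained by adding finitely many operations to a finite member of $\mathcal W$.

The first construction makes an identity assert that a system of constraints has no solution. Flat algebras are a familiar way of doing this (see Jackson \cite{jackson}); here an arbitrary failure of modularity takes the place of the flat semilattice.

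\begin{proposition}\label{prop:nonmod}
Let $\mathcal W$ be a locally finite variety which is not congruence modular. There is a finite expansion $M$ from $\mathcal W$ such that the power set of a countably infinite set order-embeds in the lattice of subvarieties of $\mathcal V(M)$.
\end{proposition}
\begin{proof}
Let $P$ be the free algebra in $\mathcal W$ on $a,b,a',b'$, and put
\[
\beta = \Cg \{ (a,b),(a',b') \}, \quad \quad \gamma = \Cg \{ (a,a'),(b,b') \}, \quad \quad \alpha = \Cg(a',b') \vee (\beta \wedge \gamma).
\]
Then $\beta \wedge \gamma \leq \alpha \leq \beta$. By Day's theorem \cite{day}, $\mathcal W$ is congruence modular if and only if $(a,b) \in \alpha$; thus, $(a,b) \notin \alpha$. Let $r$ be the endomorphism of $P$ which sends $a,a'$ to $a'$ and $b,b'$ to $b'$. Then $r(p) \mathrel{\gamma} p$ for all $p \in P$, and $r$ maps $\beta$-related pairs to $\alpha$-related pairs.

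Define relations on $P^{4}$ by
\begin{align*}
\mathrm{Start}(\vec{d}) \ &\Longleftrightarrow \ d_{3} = b \text{ and } d_{2} = a, \\
\mathrm{Step}(\vec{d},\vec{e}) \ &\Longleftrightarrow \ e_{3} = a \text{ and } e_{2} = d_{1}, \\
\mathrm{Stop}(\vec{d}) \ &\Longleftrightarrow \ d_{4} = b.
\end{align*}
For $(p,\vec{d}) \in P \times P^{4}$, call $p$ the \emph{state} and $\vec{d}$ the \emph{label}. Let $M$ be $P \times P^{4}$ with five new operations. The unary operations $c_{a}$ and $c_{b}$ keep the label and replace the state by $a$ and by $b$, respectively. For each of the three relations $R$ there is an operation $g_{R}(x,\vec{y})$. It returns $x$ if the labels of $\vec{y}$ satisfy $R$; otherwise, it keeps the label of $x$ and applies $r$ to its state.

For $j \geq 1$, consider the system of constraints
\[
\Sigma_{j}: \quad \mathrm{Start}(y_{0}), \ \mathrm{Step}(y_{0},y_{1}), \ \ldots, \ \mathrm{Step}(y_{j-1},y_{j}), \ \mathrm{Stop}(y_{j}).
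\]
Let $G_{j}(x,\vec{y})$ be the term which applies to $x$, in turn, the operation $g_{R}$ of each of these constraints. Let $\varepsilon_{j}$ be the identity $G_{j}(c_{a}(x),\vec{y}) = G_{j}(c_{b}(x),\vec{y})$. For each $k \geq 1$ we construct $S_{k} \in \mathcal V(M)$ such that
\begin{align}\label{eq:indep}
S_{k} \vDash \varepsilon_{j} \quad \Longleftrightarrow \quad j \neq k.
\end{align}
Then $X \mapsto \bigvee_{k \in X} \mathcal V(S_{k})$ is the required embedding.

Let $D_{k} \leq (P^{4})^{k}$ be the image of $P^{k+1}$ under the embedding
\[
(w_{0},\ldots,w_{k}) \longmapsto \big( (w_{i-1},w_{i},w_{0},w_{k}) \big)_{1 \leq i \leq k}.
\]
Suppose we impose the relations in all $k$ coordinates. Then $\mathrm{Start}$ says $\vec{w} = (b,a,\ldots,a)$, $\mathrm{Step}$ shifts $\vec{w}$ one place to the right and inserts $a$ on the left, and $\mathrm{Stop}$ says $w_{k} = b$. So $\Sigma_{j}$ has a solution in $D_{k}$ if and only if $j=k$.

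Let $C_{k}$ be the set of elements of $M^{k}$ whose tuple of labels lies in $D_{k}$ and whose $k$ states lie in one $\gamma$-class. It is a subalgebra because $r(p) \mathrel{\gamma} p$. For $1 \leq i \leq k$, let $\alpha_{i}$ relate two elements of $C_{k}$ if they have the same labels, their states are $\beta$-related in every coordinate, and their states are $\alpha$-related in coordinate $i$. Since $r$ preserves $\alpha$ and $\beta$, and the case distinction in $g_{R}$ depends only on labels, $\alpha_{i}$ is a congruence. Put $\psi = \bigvee_{i} \alpha_{i}$ and $S_{k} = C_{k}/\psi$.

Evaluate $\varepsilon_{j}$ in $C_{k}$. The two sides have the same labels. Their states are $a$ and $b$ in each coordinate where $\Sigma_{j}$ holds, and are $a'$ and $b'$ in every other co ordinate. If $j \neq k$, then $\Sigma_{j}$ fails in some coordinate $i$, and the two sides are $\alpha_{i}$-related. Hence $S_{k} \vDash \varepsilon_{j}$.

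If $j=k$, there is an evaluation in which all states on the left are $a$ and all states on the right are $b$. Since $(a,b) \notin \alpha$, it suffices to show that the property ``all states are $\alpha$-related to $a$'' is preserved by each $\alpha_{i}$. Suppose $x$ has this property and $x \mathrel{\alpha_{i}} x'$. The states of $x'$ lie in one $\beta$-class and in one $\gamma$-class, and so in one $\alpha$-class. The $i$-th state is $\alpha$-related to $a$, and therefore all of them are. This proves Eq~\eqref{eq:indep}.
\end{proof}

The second construction shows that the phenomenon found for rings in \cite{polin,cross} can be produced from any abelian congruence.

\begin{proposition}\label{prop:nondist}
Let $\mathcal W$ be a locally finite variety which is congruence modular but not congruence distributive. There is a finite expansion $M$ from $\mathcal W$ such that $\mathcal V(M)$ has infinitely many subvarieties.
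\end{proposition}
\begin{proof}
By \cite{jonsson}, the modular lattice $\Con F_{\mathcal W}(3)$ is not distributive. It contains a diamond, and so a nontrivial abelian interval. Hence some finite $B \in \mathcal W$ has an abelian minimal congruence $\mu$. The classes of $\mu$ are affine spaces over a prime field $\mathbb{F}_{p}$, and every operation of $B$ is affine on products of $\mu$-classes (see \cite[Ch 5]{commod}, or \cite[Sec 3]{willard} for both statements). Fix a class $L$ of dimension $d \geq 1$ and distinct $0,1 \in L$, and view $L$ as a vector space with origin $0$.

Let $M$ be $B^{3}$ with the new operations $c(\vec{a}) = (0,1,0)$ and
\[
g(\vec{a},\vec{b}) = \begin{cases} (0,a_{2},0) & \text{if } b_{1} = 0 \\ (0,0,0) & \text{otherwise,} \end{cases} \quad \quad \quad f(\vec{a}) = \begin{cases} (0,0,1) & \text{if } a_{2} = 1 \\ (0,0,0) & \text{otherwise.} \end{cases}
\]
For $j \geq 1$, let $\varepsilon_{j}$ be the identity
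\[
f \big( g( \cdots g(g(c(x),y_{1}),y_{2}) \cdots , y_{j}) \big) = f(f(c(x))).
\]
In $M$ the right side is always $(0,0,0)$. The left side is $(0,0,1)$ if each of $y_{1},\ldots,y_{j}$ has first component $0$, and is $(0,0,0)$ otherwise.

Fix $k \geq 1$ and let $I = \{0,1\}^{k} \subseteq \mathbb{F}_{p}^{k}$. Let $E_{k} \leq B^{I}$ consist of the functions whose values lie in a single $\mu$-class, and let $D_{k} \subseteq E_{k}$ consist of those which are restrictions of affine functions. For $w,w' \in E_{k}$, write $w \sim w'$ if they take values in the same class and
\[
\sum_{\xi \in I} (-1)^{|\xi|} \big( w(\xi) - w'(\xi) \big) = 0,
\]
where $|\xi|$ is the number of nonzero entries of $\xi$. Since the operations of $B$ are affine on classes, $D_{k}$ is a subalgebra and $\sim$ is a congruence of $E_{k}$. Then $D_{k} \times B^{I} \times E_{k}$ is a subalgebra of $M^{I}$. The new operations ignore the third components of their arguments, so we may factor the third component by $\sim$. Call the quotient $S_{k}$.

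Now $S_{k} \vDash \varepsilon_{j}$ if and only if, for all $w_{1},\ldots,w_{j} \in D_{k}$, the indicator function $\chi : I \rightarrow \mathbb{F}_{p}$ of the set $\{ \xi : w_{1}(\xi) = \cdots = w_{j}(\xi) = 0 \}$ satisfies
\begin{align}\label{eq:altsum}
\sum_{\xi \in I} (-1)^{|\xi|} \chi(\xi) = 0.
\end{align}
If some $w_{i}$ takes its values outside $L$, then $\chi = 0$. Otherwise $\chi$ is the product of the functions $1 - \ell^{p-1}$, where $\ell$ runs over the $jd$ coordinate functions of the $w_{i}$. So $\chi$ is a polynomial of degree at most $jd(p-1)$. If this is less than $k$, then every monomial omits a variable and Eq~\eqref{eq:altsum} holds. On the other hand, for $j=k$ and $w_{i}(\xi) = \xi_{i} \cdot 1$, the function $\chi$ is supported at one point and Eq~\eqref{eq:altsum} fails. It follows that $\mathcal V(S_{j}) \neq \mathcal V(S_{k})$ whenever $k > jd(p-1)$.
\end{proof}

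\begin{theorem}\label{thm:trichotomy}
Let $\mathcal W$ be a locally finite variety, and let $M$ range over the finite expansions from $\mathcal W$.
\begin{enumerate}

	\item If $\mathcal W$ is congruence distributive, then every $\mathcal V(M)$ has finitely many subvarieties.

	\item If $\mathcal W$ is congruence modular but not congruence distributive, then every $\mathcal V(M)$ has at most $\aleph_{0}$ subvarieties, and some $\mathcal V(M)$ has exactly $\aleph_{0}$.

	\item If $\mathcal W$ is not congruence modular, then some $\mathcal V(M)$ has $2^{\aleph_{0}}$ subvarieties.

\end{enumerate}
In particular, $\mathcal W$ is congruence modular if and only if all subvarieties of all the varieties $\mathcal V(M)$ are finitely generated.
\end{theorem}
\begin{proof}
Distributivity and modularity are witnessed by terms \cite{jonsson,day}, so they pass from $\mathcal W$ to $\mathcal V(M)$. Then (1) is J\'onsson's theorem \cite{jonsson}, and (2) follows from Corollary~\ref{cor:cross} and Proposition~\ref{prop:nondist}. A locally finite variety has only countably many inequivalent identities, and hence at most $2^{\aleph_{0}}$ subvarieties; thus, (3) follows from Proposition~\ref{prop:nonmod}. Only countably many of those subvarieties can be finitely generated, so the last statement follows from (3) and Theorem~\ref{thm:main}.
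\end{proof}

\begin{thebibliography}{99}

\bibitem{aichmayr} E. Aichinger and P. Mayr, \emph{Finitely generated equational classes}, J. Pure Appl. Algebra \textbf{220} (2016), 2816--2827.

\bibitem{amm} E. Aichinger, P. Mayr and R. McKenzie, \emph{On the number of finite algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

\bibitem{berman} J. Berman, \emph{Free spectra gaps and tame congruence types}, Internat. J. Algebra Comput. \textbf{5} (1995), 651--672.

\bibitem{bermanblok} J. Berman and W. J. Blok, \emph{Free spectra of nilpotent varieties}, Algebra Universalis \textbf{24} (1987), 279--282.

\bibitem{day} A. Day, \emph{A characterization of modularity for congruence lattices of algebras}, Canad. Math. Bull. \textbf{12} (1969), 167--173.

\bibitem{commod} R. Freese and R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

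\bibitem{hansel} G. Hansel, \emph{Sur le nombre des fonctions bool\'eennes monotones de $n$ variables}, C. R. Acad. Sci. Paris \textbf{262} (1966), 1088--1090.

\bibitem{higman52} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{higman67} G. Higman, \emph{The orders of relatively free groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967, 153--165.

\bibitem{tct} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{jackson} M. Jackson, \emph{Flat algebras and the translation of universal Horn logic to equational logic}, J. Symbolic Logic \textbf{73} (2008), 90--128.

\bibitem{jonsson} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{vardiff} K. A. Kearnes, \emph{Varieties with a difference term}, J. Algebra \textbf{177} (1995), 926--960.

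\bibitem{smallspectra} K. A. Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra Universalis \textbf{42} (1999), 165--181.

\bibitem{shape} K. A. Kearnes and E. W. Kiss, \emph{The shape of congruence lattices}, Mem. Amer. Math. Soc. \textbf{222} (2013), no. 1046.

\bibitem{oatespowell} S. Oates and M. B. Powell, \emph{Identical relations in finite groups}, J. Algebra \textbf{1} (1964), 11--39.

\bibitem{cross} S. Oates Macdonald and M. R. Vaughan-Lee, \emph{Varieties that make one Cross}, J. Austral. Math. Soc. Ser. A \textbf{26} (1978), 368--382.

\bibitem{polin} S. V. Polin, \emph{Identities of finite algebras}, Siberian Math. J. \textbf{17} (1976), 992--999.

\bibitem{samsnowden} S. V Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\bibitem{willard} R. Willard, \emph{Abelian congruences and similarity in varieties with a weak difference term}, arXiv:2502.20517.

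\bibitem{wires} A. Wires, \emph{Extensions realizing affine datum: low-dimensional cohomology}, arXiv:2309.16989.

\end{thebibliography}

\end{document}
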